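\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Multiplicities of Severi strata]{Multiplicities of Severi strata and BPS numbers of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Rt}{\widetilde{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Res}{Res}

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
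\newtheorem{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For a reduced plane curve singularity, let $m_k$ be the multiplicity of the stratum of $k$-nodal curves in its versal deformation. Shende stated that $m_k$ is the $k$-th BPS number of the singularity. His proof has a gap, and the identity has remained open. We prove a formula for $m_k$, valid for all singularities and all $k$, in which the Euler characteristics of the Hilbert schemes are corrected by the vanishing cycles of an explicit function. We deduce that the uncorrected identity holds for all $k$ if and only if the singularity is simple. For an ordinary quadruple point $m_2=30$, while the BPS number is $28$. Finally, we show that for every $k\geq 2$ the multiplicity $m_k$ is not a topological invariant. We check our numbers for ordinary multiple points against the classical genus formula.
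\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicities of Severi strata}
We work over $\CC$ and write $e$ for the topological Euler characteristic. Let $\cO=\CC\{x,y\}$, with maximal ideal $\m$, and let $f\in\m^2$ be reduced, of order $\ord f$ and Milnor number $\mu$. Put $R=\cO/(f)$, let $\Rt$ be its normalization, and let $\delta=\dim\Rt/R$.

Consider the base of a versal deformation of the curve germ $f=0$. For $0\leq k\leq\delta$, the \emph{Severi stratum} $V_k$ is the closure of the locus of \emph{$k$-nodal} curves, i.e.\ curves with $k$ nodes and no other singularities. It has pure codimension $k$, and it contains every curve of total $\delta$-invariant at least $k$ \cite{DH}. Its multiplicity $m_k=m_k(f)$ at the origin does not depend on the versal deformation.

\begin{problem}\label{P1}
What is the multiplicity $m_k(f)$?
\end{problem}

\begin{problem}\label{P2}
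Is $m_k(f)$ determined by the topological type of $f$?
\end{problem}

We have $m_0=1$, and it is classical that $m_1=\mu$. Fantechi, G\"ottsche and van Straten \cite{FGS} proved that $m_\delta$ is the Euler characteristic of the compactified Jacobian of a rational curve whose only singularity is $f$. (Their description by stable maps, which we do not use, was recently corrected by Zhao \cite{Zh}.) We are concerned with the strata in between.

\subsection{BPS numbers}
Let $C_0^{[i]}$ be the Hilbert scheme of ideals of colength $i$ in $R$. Throughout, $q$ and $z$ are formal variables related by $z=q/(1-q)^2$. The \emph{BPS numbers} $n_k=n_k(f)$ are defined by
\begin{equation}\label{bps}
(1-q)^{1-\mu}\sum_{i\geq0}e(C_0^{[i]})\,q^i=\sum_{k\geq0}n_k\,z^k\,.
\end{equation}
We index them by the number of nodes; our $n_k$ is called $n_{\delta-k}$ in \cite{Sh}. The following is proved in \cite[Appendix B]{PT}, see also \cite[Section 2]{Sh}.

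\begin{theorem}[Pandharipande--Thomas]\label{PT}
We have $n_k=0$ for $k>\delta$. For a node, the series \eqref{bps} equals $1+z$.
\end{theorem}

By Maulik's proof \cite{Ma} of the conjecture of Oblomkov and Shende \cite{OS}, the $n_k$ can be read off from the HOMFLY polynomial of the link of $f$. The following statement would therefore answer both problems.

\begin{conjecture}[Shende]\label{conj}
We have $m_k(f)=n_k(f)$ for $0\leq k\leq\delta$.
\end{conjecture}

This is the main theorem of \cite{Sh} (Theorem A$'$). Its proof uses the assertion \cite[Theorem B]{Sh} that the relative Hilbert schemes of at most $k$ points are smooth over a general $k$-dimensional disc through the origin. Su, Xie and Yu report that Shende has found an error in the lemma from which this is deduced, and that no counterexample to the identity is known \cite[Section 1]{SXY}. They use instead the description of $n_k$ as the local Euler obstruction of $V_k$, for which they refer to \cite[Theorem 47]{GS}. We will not need that description.

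\subsection{Results}\label{results}
For a holomorphic function $s$ on a manifold and a zero $\theta$ of $s$, let $\varphi_s(\theta)$ be the Euler characteristic of the Milnor fibre of $s$ at $\theta$, minus one. Let $T_i$ be the smooth variety of pairs $(Z,\xi)$, with $Z\subset\CC^2$ a subscheme of length $i$ and $\xi$ a linear form on $H^0(\cO_Z)$. Near the pairs with $Z$ supported at the origin we have the function
\[f^{[i]}(Z,\xi)=\xi(f|_Z)\,.\]
Let $\Sigma_i$ be the set of critical points of $f^{[i]}$ with $Z$ supported at the origin. The function $f^{[i]}$ vanishes on $\Sigma_i$, since it is linear in $\xi$. For $i\leq k$, choose $w_0,\dots,w_k\in\cO$ with general jets, and set
\begin{equation}\label{eps}
\begin{gathered}
A=\{\xi\mid \xi(w_0)=1,\ \xi(w_1)=\dots=\xi(w_k)=0\}\,,\\
\epsilon_{i,k}=\int_{\Sigma_i\cap A}\varphi_{f^{[i]}}\,de\,.
\end{gathered}
\end{equation}
Here $\Sigma_i\cap A$ is the set of $(Z,\xi)\in\Sigma_i$ with $\xi\in A$, and the integral is the weighted Euler characteristic. Our first result answers Problem \ref{P1}.

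\begin{result}\label{A}
For every $f$ and every $0\leq k\leq\delta$, the multiplicity $m_k(f)$ is the coefficient of $z^k$ in
\[(1-q)^{1-\mu}\sum_{i=0}^k\big(e(C_0^{[i]})+\epsilon_{i,k}\big)\,q^i\,.\]
\end{result}

The proof compares two linear systems by the method of Kool, Shende and Thomas \cite{KST}. One is general, and the other is general among those through the singular curve. Over the second, the relative Hilbert schemes can be singular, and the $\epsilon_{i,k}$ measure the difference between their virtual and topological Euler characteristics.

We will describe $\Sigma_i$ in terms of the rings between $R$ and $\Rt$. This determines the singularities for which Conjecture \ref{conj} is true.

\begin{result}\label{B}
Conjecture \ref{conj} holds for $f$ if and only if $f$ is simple, i.e.\ of type $A$, $D$ or $E$. More precisely:
\begin{enumerate}[i)]
\item for every $f$, we have $m_k=n_k$ for $k\in\{0,1,\delta-1,\delta\}$;
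\item if $f$ is simple, then $m_k=n_k$ for all $k$;
\item if $\ord f\geq4$, then $m_2>n_2$;
\item if $\ord f=3$ and $f$ is not simple, then $m_2=n_2$ and $m_3>n_3$.
\end{enumerate}
\end{result}

The identity can also fail for $k=\delta-2$ (Example \ref{top}). We do not know whether $m_k\geq n_k$ holds in general.

\subsection{Application to equisingular families}
For $k=2$ the correction is the Milnor number of an explicit surface singularity (Proposition \ref{binodal}). For an ordinary $p$-fold point with $p\geq4$ we find
\[m_2=\frac{(p-1)(p-2)(p^2-6)}{2}\,,\qquad n_2=\binom{p^2-2p}{2}\,.\]
The branches $y^4+x^9$ and $y^4+x^7y+x^9$ have the same topological type, but $m_2$ equals $260$ for the first and $259$ for the second. In fact, the answer to Problem \ref{P2} is negative for every $k\geq2$.

\begin{result}\label{C}
Let $k\geq2$ and $n=2(k-1)$. For small $\lambda$, the singularities
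\[f_\lambda=(y^2-x^{2n})^2+x^{4n}+\lambda\,x^{3n}y\]
have the same topological type, and $m_k(f_\lambda)<m_k(f_0)$ if $\lambda\neq0$.
\end{result}

Hence no invariant of the link computes $m_k$ for $k\geq2$. An earlier phenomenon of this kind is Pham's example \cite{Ph}, in which the discriminant $V_1$ is not equisingular along the equisingular stratum, although its multiplicity is constant.

\section{Preliminaries}

\subsection{Milnor fibres}
Multiplying $s$ by a unit does not change $\varphi_s$, so $\varphi_s$ is also defined for a section $s$ of a line bundle. It is a constructible function on the hypersurface $s=0$, and it vanishes at the smooth points. At an isolated critical point on a manifold of dimension $N$, it equals $(-1)^{N-1}$ times the Milnor number. It is unchanged by smooth pull-back. By the Thom--Sebastiani theorem \cite{Sa}, it is also unchanged by adding a nondegenerate quadratic form in an even number of new variables.

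\begin{theorem}\label{PP}
Let $M$ be a smooth projective variety, and let $Y\subset M$ be a hypersurface, cut out by a section $s$ of a line bundle. Fix a Whitney stratification of $Y$.
\begin{enumerate}[i)]
\item If $M'\subset M$ is smooth and transverse to the strata, then $\varphi_{s|_{M'}}=\varphi_s$ on $Y\cap M'$.
\item Let $s'$ be a section of the same bundle whose zero scheme $Y'$ is smooth and transverse to the strata. Then for small $t\neq0$ we have
\[e(\{s+ts'=0\})-e(Y)=\int_{Y\setminus Y'}\varphi_s\,de\,.\]
\end{enumerate}
\end{theorem}

The first part is the compatibility of vanishing cycles with transverse restriction \cite[Lemma 4.3.4]{Sc}. The second is due to Parusi\'nski and Pragacz \cite[Section 5]{PP}.

\subsection{Hilbert schemes of points}\label{hilb}
Let $S=\PP^2$ and $L=\cO_S(d)$. Let $L^{[i]}$ be the vector bundle on the smooth variety $S^{[i]}$ with fibre $H^0(L|_Z)$ over $Z$. We write $T_i(L)$ for the total space of its dual, and $P_i$ for the bundle of lines in its dual, so that $\dim P_i=3i-1$.

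A form $F\in H^0(L)$, defining a curve $C$, gives a section of $L^{[i]}$ with zero scheme $C^{[i]}$. It also gives a function $(Z,\xi)\mapsto\xi(F|_Z)$ on $T_i(L)$ and a section of $\cO_{P_i}(1)$. We denote both by $F^{[i]}$. For $i\leq d+1$ the map $H^0(L)\to H^0(L|_Z)$ is always onto, so these sections of $\cO_{P_i}(1)$ have no base points.

Locally we have $F^{[i]}=\sum_a\xi_as_a$, in which the $s_a$ are the components of the section of $L^{[i]}$. The tangent space to $S^{[i]}$ at $Z$ is $\Hom(I_Z,\cO_Z)$. Hence, after trivializing $L$ near $Z$, the point $(Z,\xi)$ is critical if and only if
\begin{equation}\label{crit}
F\in I_Z\qquad\text{and}\qquad \xi(\psi(F))=0\quad\text{for all }\psi\in\Hom(I_Z,\cO_Z)\,.
\end{equation}

Let $g$ be the arithmetic genus of the curves in $|L|$, and let $\alpha_i$ be the coefficient of $z^k$ in $q^i(1-q)^{2-2g}$. We define a constructible function on $|L|$ by
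\[n_k(D)=\sum_{i=0}^k\alpha_i\,e(D^{[i]})\,.\]
If $D$ is reduced, with Milnor numbers $\mu_j$, its smooth locus $D^\circ$ has Euler characteristic $2-2g+\sum(\mu_j-1)$. By Macdonald's formula,
\begin{equation}\label{mac}
(1-q)^{2-2g}\sum_{i\geq0} e\big((D^\circ)^{[i]}\big)\,q^i=\prod_j(1-q)^{1-\mu_j}\,.
\end{equation}
So $\sum_kn_k(D)z^k$ is the product of the series \eqref{bps} over the singular points of $D$. By Theorem \ref{PT}, we have $n_k(D)=0$ if the total $\delta$-invariant of $D$ is less than $k$, and $n_k(D)=1$ if $D$ is $k$-nodal.

Finally, we need the following form of \cite[Proposition 2.1]{KST}.

\begin{theorem}[Kool--Shende--Thomas]\label{KST}
Let $d\geq k$. The locus of $k$-nodal curves in $|L|$ has pure codimension $k$. Outside a set of codimension greater than $k$, every curve in $|L|$ is either $k$-nodal, or reduced with total $\delta$-invariant less than $k$.
\end{theorem}

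\section{The multiplicity formula}\label{formula}
Theorem \ref{A} is trivial for $k=0$, so fix $1\leq k\leq\delta$. Take $d\geq\mu+2$. By Bertini's theorem there is a form $F\in H^0(L)$, congruent to $f$ modulo $\m^{\mu+2}$, such that $C=\{F=0\}$ is smooth away from the origin. By finite determinacy, the germ of $F$ differs from $f$ by a change of coordinates. Such a change affects none of the quantities in Theorem \ref{A}, so we may assume that $f$ is the germ of $F$. In particular, the sets and functions in \eqref{eps} are algebraically constructible.

Since $H^0(L)\to\cO/\m^{\mu+2}$ is onto, the system $|L|$ is a versal deformation of $f$ at $[C]$. So the closure $V\subset|L|$ of the locus of $k$-nodal curves has multiplicity $m_k$ at $[C]$. Choose general $w_0,\dots,w_k\in H^0(L)$, and put
\[\PP_t=\PP\langle F+tw_0,w_1,\dots,w_k\rangle\subset|L|\,.\]
Let $\cC_t^{[i]}=\{(Z,D)\in S^{[i]}\times\PP_t\mid Z\subset D\}$ be the relative Hilbert scheme over $\PP_t$.

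\begin{lemma}\label{compare}
For small $t\neq0$ we have
\[m_k-n_k=\sum_{i=1}^k\alpha_i\big(e(\cC_t^{[i]})-e(\cC_0^{[i]})\big)\,.\]
\end{lemma}

\begin{proof}
For every $t$, we have $\sum_{i=0}^k\alpha_i\,e(\cC_t^{[i]})=\int_{\PP_t}n_k\,de$, and the term $i=0$ does not depend on $t$. For all but finitely many $t$, the system $\PP_t$ is general. By Theorem \ref{KST} the integral is then the number of $k$-nodal curves in $\PP_t$, which is $\deg V$.

The system $\PP_0$ is cut out by general hyperplanes through $[C]$. Away from $[C]$, Bertini's theorem shows that it avoids the exceptional set of Theorem \ref{KST}, and that it meets $V$ transversely in a finite number $N$ of $k$-nodal curves. Hence
\[\int_{\PP_0}n_k\,de=n_k(f)+N\,.\]
At $[C]$, it meets the tangent cone of $V$ only in the vertex, so the intersection multiplicity is $m_k$ \cite[Corollary 12.4]{Fu}. By B\'ezout's theorem, $\deg V=m_k+N$. Subtracting gives the lemma.
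\end{proof}

\begin{remark}
For general $t$, the number $e(\cC_t^{[i]})$ is the degree of the total Chern class of the virtual tangent bundle of $\cC_0^{[i]}$. The use of virtual Chern classes to compute the Severi cycle of a family with singular relative Hilbert schemes is due to Laarakker \cite[Theorem A]{La}. Lemma \ref{compare} is a numerical instance of that technique.
\end{remark}

Next we replace $\cC_t^{[i]}$ by a hypersurface. This is a form of the Cayley trick, cf.\ \cite{CMS}. For $1\leq i\leq k$ let
\[M=\{w_1^{[i]}=\dots=w_k^{[i]}=0\}\subset P_i\,,\qquad Y_t=M\cap\{F^{[i]}+tw_0^{[i]}=0\}\,.\]
By Bertini's theorem, $M$ is empty or smooth of dimension $3i-1-k$. We identify $M\setminus\{w_0^{[i]}=0\}$ with the set of $(Z,\xi)\in T_i(L)$ such that $\xi\in A$.

\begin{lemma}\label{cayley}
For small $t\neq0$ we have
\[e(\cC_t^{[i]})-e(\cC_0^{[i]})=\int_{\Crit(F^{[i]})\cap A}\varphi_{F^{[i]}}\,de\,.\]
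Moreover, $\Crit(F^{[i]})\cap A$ is the singular locus of $Y_0\setminus\{w_0^{[i]}=0\}$, and on this set $\varphi_{F^{[i]}}$ may be computed after restricting $F^{[i]}$ to $M$.
\end{lemma}

\begin{proof}
For $Z\in S^{[i]}$, let $\rho$ be the rank of the restriction map
\[\langle F+tw_0,w_1,\dots,w_k\rangle\to H^0(L|_Z)\,.\]
The fibres of $\cC_t^{[i]}$ and $Y_t$ over $Z$ are the projectivizations of the kernel and of the dual of the cokernel. Their Euler characteristics are $k+1-\rho$ and $i-\rho$. Hence
\[e(\cC_t^{[i]})=e(Y_t)+(k+1-i)\,e(S^{[i]})\]
for all $t$, and it suffices to compute $e(Y_t)-e(Y_0)$.

Fix a Whitney stratification of the hypersurface $\{F^{[i]}=0\}\subset P_i$. By Bertini's theorem, both $M$ and $Y'=M\cap\{w_0^{[i]}=0\}$ are smooth and transverse to the strata. So $Y_0$ inherits a Whitney stratification, to which $Y'$ is transverse, and $Y_0$ is singular exactly where $\{F^{[i]}=0\}$ is. Now apply both parts of Theorem \ref{PP}. The function $\varphi_{F^{[i]}}$ can be computed on $T_i(L)$, because the complement of the zero section is smooth over $P_i$.
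\end{proof}

\begin{lemma}\label{factor}
Let $C^\circ=C\setminus\{0\}$. There is a decomposition into locally closed sets
\[\Crit(F^{[i]})=\coprod_{j=0}^i\Sigma_j\times(C^\circ)^{[i-j]}\,.\]
On the $j$-th piece, $\varphi_{F^{[i]}}$ and the values $\xi(w_a)$ are pulled back from $\Sigma_j$.
\end{lemma}

\begin{proof}
Let $(Z,\xi)$ be a point with $Z\subset C$. Write $Z=Z_0\amalg Z'$, with $Z_0$ of length $j$ supported at the origin and $Z'\subset C^\circ$, and accordingly $\xi=(\xi_0,\xi')$. Analytically near this point, $T_i(L)$ is the product of $T_j(L)$ and $T_{i-j}(L)$, and $F^{[i]}$ is the sum of $F^{[j]}$ and $F^{[i-j]}$.

The scheme $C^{[i-j]}$ is smooth of codimension $i-j$ at $Z'$. Therefore $F^{[i-j]}=\sum_a\xi'_as_a$, in which the $s_a$ are part of a coordinate system. So $(Z,\xi)$ is critical if and only if $\xi'=0$ and $(Z_0,\xi_0)\in\Sigma_j$. In that case $F^{[i-j]}$ is a nondegenerate quadratic form in $2(i-j)$ variables, and adding it does not change $\varphi$.
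\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Note that $\epsilon_{0,k}=0$. By Lemmas \ref{cayley} and \ref{factor} we have, modulo $q^{k+1}$,
\[\sum_{i=1}^k\big(e(\cC_t^{[i]})-e(\cC_0^{[i]})\big)q^i=\Big(\sum_{j=0}^k\epsilon_{j,k}\,q^j\Big)\Big(\sum_{l\geq0}e\big((C^\circ)^{[l]}\big)q^l\Big)\,.\]
Multiply by $(1-q)^{2-2g}$ and take the coefficient of $z^k$. By Lemma \ref{compare}, the left hand side gives $m_k-n_k$. By \eqref{mac}, the right hand side gives the coefficient of $z^k$ in $(1-q)^{1-\mu}\sum_j\epsilon_{j,k}q^j$. Now add \eqref{bps}.
\end{proof}

\section{Critical points and overrings}
Let $K$ be the total ring of fractions of $R$. For a fractional ideal $I$, put $I^{-1}=\{h\in K\mid hI\subset R\}$. Since $R$ is Gorenstein, we have $(I^{-1})^{-1}=I$. Let $\omega$ generate the dualizing module of $R$, and for $h\in K$ define a linear form on $R$ by
\[\xi_h(r)=\Res(rh\omega)\,,\]
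the sum of the residues on the branches. For every ideal $I\subset R$ of finite colength, the map $h\mapsto\xi_h$ identifies $I^{-1}/R$ with the dual of $R/I$ (see \cite[Chapter IV]{Se}). In this way we view $\Rt/R$ as a space of linear forms on $\cO$.

The first half of the next proof is the Fitting ideal computation of \cite[Section C]{FGS}.

\begin{lemma}\label{endo}
The points of $\Sigma_i$ are the pairs $(I,\xi_h)$, in which $I\subset R$ is an ideal of colength $i$ and $hI\subset I$.
\end{lemma}

\begin{proof}
Let $I_Z\subset\cO$ be an ideal of colength $i$ containing $f$, and let $I=I_Z/(f)$. Let $J\supset I_Z$ be the ideal such that $J/I_Z$ consists of the elements $\psi(f)$ with $\psi\in\Hom(I_Z,\cO/I_Z)$. By \eqref{crit}, the point $(Z,\xi)$ is critical if and only if $\xi(J)=0$.

By the Hilbert--Burch theorem, $I_Z$ is generated by the maximal minors of an $(l+1)\times l$ matrix $U$ that presents it. Every first order deformation of $Z$ comes from a deformation of $U$ \cite[Section 8]{Ha}. As $f\in I_Z$, we can add a column to $U$ to get a square matrix $Q$ with $\det Q=f$. The cofactors of the last column generate $I_Z$. Differentiating $\det Q$ with respect to the entries of $U$ gives the other cofactors. So $J$ is generated by the entries of the adjugate matrix $Q^*$.

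The matrix $Q$ presents $I$. Hence a homomorphism $I\to R$ is given by a row vector $v$ over $\cO$ such that $vQ=fu$ for some row vector $u$. Multiplying by $Q^*$ shows that this equation is equivalent to $v=uQ^*$. Therefore the images of all homomorphisms $I\to R$ generate $J/(f)$, i.e.\ $J/(f)=II^{-1}$.

Finally, $\xi_h$ vanishes on $II^{-1}$ if and only if $hII^{-1}\subset R$. This means that $hI\subset(I^{-1})^{-1}=I$.
\end{proof}

The ring $R[h]$ depends only on the class of $h\in\Rt$ modulo $R$. Define
\[\Lambda_k=\{h\in\Rt/R\mid\dim R[h]/R\leq k\}\,.\]
This is a rank condition, so $\Lambda_k$ is a closed cone.

\begin{lemma}\label{lambda}
The cone $\Lambda_k$ is the image of $\Sigma_0\amalg\dots\amalg\Sigma_k$ under $(Z,\xi)\mapsto\xi$. A point of $\Lambda_k\setminus\Lambda_{k-1}$ has exactly one preimage, and it lies in $\Sigma_k$.
\end{lemma}

\begin{proof}
Suppose that $I$ has colength $i$ and $hI\subset I$. Then $h\in\Rt$ and $R[h]\subset I^{-1}$. So $\dim R[h]/R\leq i$, with equality only if $I=R[h]^{-1}$. Conversely, for $h\in\Rt$ the ideal $R[h]^{-1}$ is stable under $h$ and has colength $\dim R[h]/R$.
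\end{proof}

\begin{proposition}\label{criterion}
Let $1\leq k\leq\delta$.
\begin{enumerate}[i)]
\item If $\dim\Lambda_k\leq k$, then $m_k=n_k$.
\item If $\dim\Lambda_{k-1}\leq k$ and $\dim\Lambda_k=k+1$, then $m_k>n_k$. In fact, for $i=k$ the set $\Sigma_k\cap A$ consists of finitely many isolated singular points of $Y_0\subset M$, and $m_k-n_k$ is the sum of their Milnor numbers.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions defining $A$ cut out a general affine subspace of codimension $k+1$ in $\Rt/R$. It misses a cone of dimension at most $k$, and it meets a cone of dimension $k+1$ in a finite non-empty set.

In the first case, Lemma \ref{lambda} shows that $\Sigma_i\cap A$ is empty for all $i\leq k$. So all $\epsilon_{i,k}$ vanish, and we conclude by Theorem \ref{A}.

In the second case, $\Sigma_i\cap A$ is empty for $i<k$, and $\Sigma_k\cap A$ is finite and non-empty. Theorem \ref{A} gives $m_k-n_k=\epsilon_{k,k}$. By Lemmas \ref{cayley} and \ref{factor}, the points of $\Sigma_k\cap A$ are isolated singular points of $Y_0$. Since $M$ has odd dimension $2k-1$, the value of $\varphi$ at each of them is the Milnor number, which is positive.
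\end{proof}

\begin{remark}
Consider a disc through the origin of a versal deformation, with tangent space $W$. By \eqref{crit}, the relative Hilbert scheme over the disc is singular at a subscheme $Z$ of the central fibre if and only if there is a critical point $(Z,\xi)$ with $\xi\neq0$ and $\xi(W)=0$. Hence the smoothness assertion \cite[Theorem B]{Sh} holds for a given $k$ exactly when $\dim\Lambda_k\leq k$.
\end{remark}

For small $k$, the following lemma suffices to find the dimension of $\Lambda_k$.

\begin{lemma}\label{curvi}
The cone $\Lambda_k$ is the union of $\Lambda_k\cap(\cO/\m^{k-1})^\vee$ and the spaces $(\cO/I_Z)^\vee$, for $Z$ curvilinear of length $k$ with $f\in I_Z^2$.
\end{lemma}

\begin{proof}
If $f\in I_Z^2$, then $\psi(f)=0$ for all $\psi$ in \eqref{crit}, so every $(Z,\xi)$ is critical. Conversely, let $(Z,\xi)\in\Sigma_i$ with $i\leq k$ and $\xi(\m^{k-1})\neq0$. The ideal $J\supset I_Z$ from the proof of Lemma \ref{endo} is annihilated by $\xi$, so it does not contain $\m^{k-1}$. It follows that $J=I_Z$, that $i=k$, and that $Z$ is curvilinear. Then $I_Z/I_Z^2$ is free over $\cO/I_Z$, and the vanishing of all $\psi(f)$ means that $f\in I_Z^2$.
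\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We apply Proposition \ref{criterion} in each case.

i) The case $k=0$ is trivial. We have $\Lambda_1\subset(\cO/\m)^\vee$ by Lemma \ref{lambda}, and $\Lambda_\delta=\Rt/R$ has dimension $\delta$. Let $t_j$ be a uniformizer on the $j$-th branch, and let $h\in\Rt$ have components $c_j+t_j$, with distinct constants $c_j$. Then $\CC[h]$ maps onto every finite-dimensional quotient of $\Rt$, so $R[h]=\Rt$. Hence $\Lambda_{\delta-1}$ is a proper closed subset of $\Rt/R$, and has dimension at most $\delta-1$.

ii) A simple singularity has finitely many isomorphism classes of torsion free modules of rank one \cite{GK}. A ring $R'$ between $R$ and $\Rt$ is the endomorphism ring of the $R$-module $R'$, so there are finitely many such rings. Thus $\Lambda_k$ is a finite union of vector spaces $R'/R$ of dimension at most $k$.

iii) For every $Z$ of length two we have $f\in\m^4\subset I_Z^2$. By Lemma \ref{curvi}, the cone $\Lambda_2$ equals $(\cO/\m^2)^\vee$, which has dimension $3$. On the other hand, $\dim\Lambda_1\leq1$.

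iv) By the classification of simple singularities \cite[Section I.2.4]{GLS}, we can choose coordinates such that $f\in(y,x^2)^3$. The initial form of $f$ is then a non-zero multiple of $y^3$. Write a curvilinear ideal of colength $k$ as $I_Z=(u,v^k)$, for coordinates $u,v$. If $k\in\{2,3\}$ and $f\in I_Z^2=(u^2,uv^k,v^{2k})$, then the linear part of $u$ divides $y^3$.

For $k=2$ this leaves only $I_Z=(y,x^2)$. So $\dim\Lambda_2\leq2$ and $m_2=n_2$. For $k=3$ it leaves the ideals $I_Z=(y-cx^2,x^3)$ with $c\in\CC$. All of these occur, because
\[f\in(y,x^2)^3=(y-cx^2,x^2)^3\subset(y-cx^2,x^3)^2\,.\]
The union of the spaces $(\cO/I_Z)^\vee$ is dense in the four-dimensional space $(\cO/(x^3,xy,y^2))^\vee$, which also contains $(\cO/\m^2)^\vee$. So $\dim\Lambda_3=4$, and $m_3>n_3$.

Since all double points are simple, the first assertion of the theorem follows from ii), iii) and iv).
\end{proof}

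\begin{example}\label{top}
Let $f$ be irreducible of order $4$, and write $\Rt=\CC\{t\}$ with $t^4\in R$. If $h'(0)\neq0$, then $R[h]=\Rt$. If $h'(0)=0$, then $R[h]\subset\CC+\CC h+t^4\Rt$, so $R[h]$ has codimension at least $2$ in $\Rt$. The codimension is exactly $2$ for $h=t^2+t^3$, since $h$ and $h^2-t^4$ have orders $2$ and $5$. Hence $\Lambda_{\delta-2}$ is a hyperplane in $\Rt/R$, and $\Lambda_{\delta-3}$ is a proper closed subset of it. Proposition \ref{criterion} gives $m_{\delta-2}>n_{\delta-2}$.
\end{example}

\section{Application: binodal curves}
We have $e(C_0^{[1]})=1$ and $e(C_0^{[2]})=2$, so \eqref{bps} gives
\[n_2=\binom{\mu-1}{2}\,.\]
Take general $w_1,w_2\in\cO$, and subtract a multiple of $w_1$ from $w_2$ so that $w_2(0)=0$. Put $X=w_2/w_1$, and complete it to a coordinate system $(X,Y)$. Let $G(a,b,c)$ be the coefficient of $Y$ in the remainder of $(f/w_1)(c,Y)$ upon division by $Y^2-aY-b$.

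\begin{proposition}\label{binodal}
If $\ord f\geq4$, then $G$ has an isolated critical point at the origin of $\CC^3$, and
\[m_2(f)=\binom{\mu-1}{2}+\mu(G)\,.\]
\end{proposition}

\begin{proof}
Trivialize $L$ near the origin by $w_1$. For $i=k=2$, the threefold $M$ is then given by $\xi(1)=\xi(X)=0$. A non-zero $\xi$ of this kind exists if and only if $X$ is constant on $Z$, i.e.\ $I_Z=(X-c,\,Y^2-aY-b)$. Up to a scalar, $\xi$ is then the coefficient of $Y$ in the basis $1,Y$ of $H^0(\cO_Z)$. So $a,b,c$ are local coordinates on $M$, and $G$ is a local equation of $Y_0$. By the proof of Theorem \ref{B} iii), the set $\Sigma_2\cap A$ is the single point $a=b=c=0$. Now use Proposition \ref{criterion} ii).
\end{proof}

\begin{remark}
The surface $G=0$ is the double point space of the map germ $(X,f/w_1)\colon(\CC^2,0)\to(\CC^2,0)$, modulo its involution. Double folds of such germs were studied by Gaffney and Mond \cite{GM}.
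\end{remark}

\begin{corollary}\label{ordinary}
For an ordinary $p$-fold point with $p\geq4$ we have
\[m_2-n_2=\frac{(p-2)^2(p-3)}{2}\,,\qquad m_2=\frac{(p-1)(p-2)(p^2-6)}{2}\,.\]
\end{corollary}

\begin{proof}
Give $a,b,c$ the weights $1,2,1$. The initial part $G_0$ of $G$ has weight $p-1$. It is obtained from the tangent cone $f_p(X,Y)$, in which $X$ is now a general linear form. We claim that $G_0$ has no critical point other than the origin.

Write $H=Y^2-aY-b$ and $f_p(c,Y)=QH+G_0Y+r$. At a critical point we have $G_0=0$, by homogeneity. Differentiating with respect to $b$ and $a$ gives $Q\equiv\partial_br$ and $YQ\equiv\partial_ar$ modulo $H$. Hence $Q\equiv0$, and $H^2$ divides $f_p(c,Y)-r$.

If $c=0$, then $f_p(c,Y)$ is a non-zero multiple of $Y^p$, which forces $r=0$ and $a=b=0$. If $c\neq0$, then $f_p(c,Y)$ has simple roots, so $r\neq0$. After rescaling, we obtain a line on which $X$ is constant and which is a bitangent or hyperflex of the smooth curve $f_p=1$. There are only finitely many such lines, so this does not happen for general $X$. This proves the claim.

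Thus $G$ is semi-quasihomogeneous, and the formula of Milnor and Orlik \cite{MO} gives $\mu(G)=(p-2)^2(p-3)/2$. Finally, substitute $\mu=(p-1)^2$ in Proposition \ref{binodal}.
\end{proof}

\begin{example}
Let $N>4$ and $3N/4<j\leq N-2$. The germ $f=y^4+x^jy+x^N$ has the topological type of $y^4+x^N$. We may take $Y=y$ and, after scaling, $x=X+\gamma Y+\dotsb$ with $\gamma\neq0$ and $w_1(0)=1$. Give $X$ and $Y$ the weights $1$ and $j/3>1$. Terms of $f/w_1$ that do not involve $Y$ do not contribute to $G$, and the remaining terms have initial part $Y^4+X^jY$. So $G$ has initial part $a^3+2ab+c^j$, and $\mu(G)=j-1$.

For $f=y^4+x^N$, the same argument applies with $j=N-1$ and initial part $Y^4+N\gamma X^{N-1}Y$. It gives $\mu(G)=N-2$. Hence $m_2$ takes arbitrarily many values on a single topological type. For $N=9$ we have $\mu=24$ and $n_2=253$, so that
\[m_2(y^4+x^9)=260\,,\qquad m_2(y^4+x^7y+x^9)=259\,.\]
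\end{example}

\section{Equisingular families}
Fix $k\geq2$, and put $s=k-1$ and $n=2s$, so that $n\geq k$. Give $x$ and $y$ the weights $1$ and $n$. The polynomial $f_\lambda$ of Theorem \ref{C} is homogeneous of weight $4n$. It factors as $\prod_{i=1}^4(y-t_ix^n)$, in which the $t_i$ are the roots of $(t^2-1)^2+1+\lambda t$. For small $\lambda$ these roots are distinct. So $f_\lambda$ consists of four smooth branches with pairwise intersection number $n$. Its topological type is therefore constant, and the origin is its only singular point.

Let $B$ be the space of polynomials of degree at most $d$, with $d$ large. Restricting to a Milnor ball of $f_0$, a neighbourhood of $f_0$ in $B$ is a versal deformation of $f_\lambda$ for all small $\lambda$. Let $V$ be the Severi stratum of $k$-nodal curves in this neighbourhood. Its multiplicity at $f_\lambda$ is $m_k(f_\lambda)$.

\begin{lemma}\label{extra}
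Let $W\subset B$ be a $k$-dimensional subspace that maps isomorphically to $\cO/(y,x^k)$. There are holomorphic germs $\lambda(\tau)\in\CC$ and $w(\tau)\in W$, vanishing at $\tau=0$, such that for small $\tau\neq0$ we have $w(\tau)\neq0$ and $f_{\lambda(\tau)}+w(\tau)\in V$.
\end{lemma}

\begin{proof}
Since $n\geq k$, the space $W$ has a basis $w_0,\dots,w_s$ such that $w_j-x^j$ only has terms of weight at least $k$. Put $a_s=-8$ and consider
\[\Phi=f_\lambda(x,y)+\sum_{j=0}^sa_j\,\tau^{-j}\,w_j(\tau x,\tau^ny)\,.\]
This is a polynomial in $x,y$ and the parameters $\tau,\lambda,a_0,\dots,a_{s-1}$. At $\tau=0$ it equals $f_\lambda+\sum_ja_jx^j$. At the base point $\tau=\lambda=0$, $a_0=7$, $a_1=\dots=a_{s-1}=0$, it equals
\[(y^2-x^{2n})^2+x^{8s}-8x^s+7\,.\]
The polynomial $u^8-8u+7$ has a root of multiplicity exactly two at $u=1$. So this curve has nodes at the points $(\zeta,\pm1)$ with $\zeta^s=1$.

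Select the following $k$ nodes: the points $(\zeta,1)$, and the point $(1,-1)$. They persist as nondegenerate critical points of $\Phi$ for nearby parameters. Let $v_1,\dots,v_k$ be the critical values. At the base point, the Jacobian matrix of the $v_i$ with respect to $a_0,\dots,a_{s-1},\lambda$ consists of the values of
\[1,\ x,\ \dots,\ x^{s-1},\ x^{3n}y\]
at the selected nodes. This matrix is invertible. Indeed, a linear combination that vanishes at $(1,1)$ and $(1,-1)$ does not involve $x^{3n}y$, and a polynomial in $x$ of degree less than $s$ that vanishes at all $\zeta$ is zero.

By the implicit function theorem, the equations $v_1=\dots=v_k=0$ have a holomorphic solution $\lambda(\tau),a_j(\tau)$ through the base point. For $\tau\neq0$ we have
\[\tau^{4n}\,\Phi(x/\tau,\,y/\tau^n)=f_{\lambda(\tau)}+w(\tau)\,,\qquad w(\tau)=\sum_{j=0}^sa_j(\tau)\,\tau^{4n-j}\,w_j\,.\]
This curve has $k$ nodes that tend to the origin as $\tau\to0$, so it lies in $V$. Finally $w(0)=0$ because $4n>s$, and $w(\tau)\neq0$ for $\tau\neq0$ because $a_s=-8$.
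\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $W$ general. Then Lemma \ref{extra} applies, and $W$ meets the tangent cone of $V$ at $f_0$ only in the vertex. So near $f_0$, the projection $V\to B/W$ is a branched covering of degree $m_k(f_0)$. The local degrees at the points of a nearby fibre add up to $m_k(f_0)$, and each of them is at least the multiplicity of $V$ at that point.

For small $\tau\neq0$, one such fibre contains the two distinct points $f_{\lambda(\tau)}$ and $f_{\lambda(\tau)}+w(\tau)$. Hence
\[m_k(f_0)\geq m_k(f_{\lambda(\tau)})+1\,.\]
In particular $\lambda(\tau)$ is not constant, so it takes all sufficiently small non-zero values.
\end{proof}

\section{Low degree checks}
We compare Corollary \ref{ordinary} with a classical count that does not involve Hilbert schemes. This section is a consistency check, and is not used in the proofs.

Let $f$ be a general binary form of degree $p\geq3$, and let $\Phi$ be a general polynomial with leading form $f$. The singular members of the net $\Phi+ux+v=0$ are parametrized by the polar curve $\Gamma=\{\Phi_y=0\}$, through
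\[u=-\Phi_x\,,\qquad v=x\Phi_x-\Phi\,.\]
The curve $\Gamma$ is smooth of degree $p-1$. At each of its $p-1$ points at infinity, $u$ and $v$ have poles of orders $p-1$ and $p$. So the discriminant of the net is a plane curve of degree $p(p-1)$ and geometric genus $\binom{p-2}{2}$. Its singularities are the following:
\begin{itemize}
\item one point at infinity, with $p-1$ smooth branches that have pairwise intersection number $p$;
\item a cusp for each of the $2(p-1)(p-2)$ points of $\Gamma$ at which the Hessian of $\Phi$ vanishes;
\item a node for each binodal curve in the net.
\end{itemize}
By the genus formula, the number of binodal curves is
\begin{multline*}
\binom{p^2-p-1}{2}-\binom{p-2}{2}-p\binom{p-1}{2}-2(p-1)(p-2)\\
=\frac{(p-1)(p-2)(p^2-6)}{2}\,.
\end{multline*}

When we rescale $x$ and $y$ so that $\Phi$ tends to $f$, all of these curves tend to $f$. So this is the intersection number of $V_2$ with the plane $f+\langle1,x\rangle$. A general plane through $f$ is a perturbation of this plane by terms of higher weight, and such a perturbation does not change the number. We thus recover Corollary \ref{ordinary}, and for $p=3$ the value given by Theorem \ref{B}. The first cases are as follows.

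\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|r|r|r|r|}
\hline
$p$ & $3$ & $4$ & $5$ & $6$\\ \hline
BPS number $n_2$ & $3$ & $28$ & $105$ & $276$\\ \hline
correction $\epsilon_{2,2}$ & $0$ & $2$ & $9$ & $24$\\ \hline
multiplicity $m_2$ & $3$ & $30$ & $114$ & $300$\\ \hline
\end{tabular}
\end{center}

\end{document}
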